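\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\sd}{\ensuremath{\mathit{SD}}}

\title{Efficient and Weakly Strategyproof Random Assignment with Almost Equal Treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random assignment when agents may be indifferent between objects. Becker, Brandt, and Rammohan conjecture that no rule in this setting is \sd-efficient, weakly \sd-strategyproof, and treats equals equally. We show that this impossibility fails under every positive tolerance. For any number of agents and any $\varepsilon>0$, we construct a rule that is exactly \sd-efficient, exactly weakly \sd-strategyproof, and gives agents with identical preferences lotteries within distance $\varepsilon$. By contrast, the Bogomolnaia--Moulin impossibility for strong strategyproofness survives a small tolerance. A variant of the rule is anonymous and limits the gain from any dominating manipulation to $\varepsilon$. We do not settle the case $\varepsilon=0$, but identify what obstructs our construction there.
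\end{abstract}

\section{Introduction}

A basic question about assigning indivisible objects by lottery is how much efficiency, fairness, and incentive compatibility can be had together. For strict preferences, \citet{BM01} gave the classic answer in terms of stochastic dominance (\sd). With at least four agents, no rule satisfies \sd-efficiency, strong \sd-strategyproofness, and equal treatment of equals. Their probabilistic serial rule escapes this impossibility by being only \emph{weakly} \sd-strategyproof: no misreport yields a lottery that dominates the truthful one.

Indifferences arise as soon as objects come in identical copies, and here the question has been open for twenty years. Serial dictatorship is unfair, random serial dictatorship is not \sd-efficient, and the extended probabilistic serial rule of \citet{KS06} is not weakly \sd-strategyproof. \citet{BBR26} conjecture that \sd-efficiency, weak \sd-strategyproofness, and equal treatment of equals are incompatible for weak preferences.

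Our main result is that the first two axioms are compatible with \emph{arbitrarily accurate} equal treatment, on the full domain and for every number of agents. The conjecture concerns exact equality and remains open. If it is true, however, it has no quantitative version: efficiency and weak strategyproofness force no positive amount of unequal treatment.

The rule combines three ideas. Overdemanded objects are rationed in rounds, so that almost every misreport costs the agent probability at the first level at which it matters. The essential exception is an agent who conceals an indifference. We deter her with a small premium for flexibility, paid in top-choice probability by the agents who compete with her for that top choice. Finally, a slight asymmetry between agents guarantees that premiums can be paid without any loss of efficiency.

\subsection*{Related Work}

\citet{KS06} proved that \sd-efficiency and weak \sd-strategyproofness are incompatible with strong \sd-envy-freeness for weak preferences. \citet{ALR17} showed that no ex post efficient extension of the probabilistic serial rule is weakly \sd-strategyproof, and asked whether any anonymous rule satisfies both axioms. For anonymous and neutral rules, the answer is negative with multi-unit demand \citep{Aziz14} and in general social choice \citep{BBEG18}. \citet{Zhou90} proved the analogous impossibility for cardinal assignment rules.

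Several of our tools are borrowed. The rounds follow the adaptive Boston mechanism \citep[see][]{MS21} and its fractional relatives \citep{GSX23}. Overdemanded sets come from the decomposition of \citet{DM58}, whose analogue \citet{BM04} use for dichotomous preferences. The rationing step is a form of matrix scaling \citep{SK67}. Using probability as a means of payment goes back to \citet{HZ79}.

\section{Preliminaries}

There are $n$ agents $N=\{1,\dots,n\}$ and $n$ objects $O$. Agent $i$ has a complete and transitive preference $\succsim_i$ over $O$, and $R$ denotes a profile of such preferences. A \emph{random assignment} $X$ is a bistochastic matrix whose row $x_i$ is the lottery of agent $i$. We write $x_i(S)=\sum_{o\in S}x_i(o)$. A \emph{rule} $f$ maps every profile to a random assignment.

The \emph{upper contour sets} of $i$ are the sets $\{o'\colon o'\succsim_i o\}$. A lottery $y$ \emph{weakly dominates} $x$ for $i$ if $y(U)\ge x(U)$ for all of her upper contour sets $U$. It \emph{dominates} $x$ if, in addition, one inequality is strict. A rule is \emph{\sd-efficient} if, at every profile, no random assignment weakly dominates its outcome for all agents and dominates it for some agent. It is weakly \sd-strategyproof if, whenever $R'$ differs from $R$ only in the preference of $i$,
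\[
f_i(R')\text{ does not dominate }f_i(R)\text{ with respect to }\succsim_i.
\tag{weak \sd-strategyproofness}
\]
\emph{Strong} \sd-strategyproofness requires that $f_i(R)$ weakly dominates $f_i(R')$. For $\varepsilon\ge0$, a rule treats equals $\varepsilon$-equally if
\[
\|f_i(R)-f_j(R)\|_1\le\varepsilon\quad\text{whenever }{\succsim_i}={\succsim_j}.
\tag{$\varepsilon$-equal treatment}
\]
Equal treatment of equals is the case $\varepsilon=0$. A rule is \emph{anonymous} if it commutes with renaming agents and \emph{neutral} if it commutes with renaming objects.

\section{An Obstruction to Exact Equal Treatment}

We begin with the reason why a tolerance appears in our theorem. Let $O=\{y,z,a,b\}$. Agents $1$ and $2$ rank $y$ first and $z$ last, while agents $3$ and $4$ rank $z$ first and $y$ last. An agent has type $A$ if $a\succ b$, type $B$ if $b\succ a$, and type $M$ if $a\sim b$. We write profiles as words, such as $AB|AM$.

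\begin{proposition}\label{prop:obstruction}
Under every rule that satisfies \sd-efficiency, weak \sd-strategyproofness, and equal treatment of equals, agent $4$ receives $z$ with probability exactly $1/2$ at both $AB|AM$ and $AB|AA$.
\end{proposition}

The proof is in Appendix~\ref{app:obstruction}. The rule constructed below gives agent $4$ strictly more of $z$ when she reveals her indifference. Exact equal treatment forbids such a premium here.

\section{A Rationing Rule with Premiums}

\begin{theorem}\label{thm:main}
For every $n$ and every $\varepsilon>0$, there is a neutral rule for weak preferences that satisfies \sd-efficiency, weak \sd-strategyproofness, and $\varepsilon$-equal treatment.
\end{theorem}

\begin{remark}
For $n\ge4$ and small $\varepsilon$, the statement is false for strong \sd-strategyproofness. Otherwise, a subsequence of such rules would converge as $\varepsilon\to0$. The limit is strongly \sd-strategyproof and treats equals equally. It is also \sd-efficient, because an improving trade at the limit can be scaled down and carried out at all nearby assignments. This contradicts the theorem of \citet{BM01}.
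\end{remark}

The proofs of all lemmas in this section are given in Appendix~\ref{app:rule}.

\subsection{Rounds}

At the start of a round, some objects are \emph{open} and untouched, and the others are fully assigned. An agent is \emph{active} if her \emph{demand} $d_i$, the probability not yet assigned to her, is positive. Her \emph{class} $A_i$ is the set of her most preferred open objects. Initially, all objects are open and $d_i=1$. For a set $S$ of open objects, let
\[
e(S)=\sum_{i\colon A_i\subseteq S}d_i-|S|,
\tag{excess}
\]
where the sum ranges over active agents. This function is supermodular, so its \emph{maximizers} are closed under union and intersection. Let $T$ be the smallest maximizer and $C$ the largest. Agent $i$ \emph{contends} if $A_i\subseteq T$, \emph{finishes} if $A_i\subseteq C$ and $A_i\not\subseteq T$, and \emph{waits} otherwise. The round assigns $T$ to the contenders and $C\setminus T$ to the finishing agents, and then closes $C$. Both the empty set and the set of all open objects have excess zero. Hence $C\neq\emptyset$, and there are at most $n$ rounds.

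An agent is \emph{senior} if she waited in the previous round and \emph{junior} otherwise. A senior who has never contended is \emph{firm}; her demand is $1$. Contenders who are not firm are \emph{rationed}. The minimality of $T$, and the maximality of $C$ in the previous round, give two strict Hall conditions for non-empty sets $S$ of open objects.
\begin{itemize}
\item[(H1)] If $S\subseteq T$, the contenders whose classes meet $S$ have total demand greater than $|S|$.
\item[(H2)] The seniors whose classes lie in $S$ have total demand less than $|S|$.
\end{itemize}
A round has small positive parameters $\tau,\eta,\zeta$ and consists of three steps.

\paragraph{Rationing.}
Contender $i$ receives the amount $w_iq_o$ of each $o\in A_i$, leaving the residual $r_i=d_i-\sum_{o\in A_i}w_iq_o$. The numbers $w_i,q_o>0$ are chosen so that $T$ is exhausted and
\begin{equation}\label{eq:ration}
\begin{aligned}
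r_i&=0&&\text{if $i$ is firm},\\
w_i&=r_i/\tau&&\text{if $i$ is senior but not firm},\\
w_i&=\min\{r_i/\tau,\ 1+\eta r_i\}&&\text{if $i$ is junior}.
\end{aligned}
\end{equation}
In particular, rationed agents remain active.

\begin{lemma}\label{lem:ration}
A flow satisfying \eqref{eq:ration} exists and can be chosen symmetrically in agents and objects. As $\tau,\eta\to0$, every amount $w_iq_o$ with $o\in A_i$ tends to a positive limit, and $r_i\to0$ for every senior contender. For fixed $\tau$ and $\eta\to0$, the residual of every rationed agent tends to a positive limit.
\end{lemma}

\paragraph{Tilting.}
In a connected bipartite graph of agents and objects, any zero-sum change of the agents' totals can be realized without changing the objects' totals, by routing it along a spanning tree. We always use the realization of least Euclidean norm.

Fix numbers $\gamma_1,\dots,\gamma_n$ that are linearly independent over $\mathbb Q$. For each connected component $K$ of the rationing flow, let $N_K$ be its set of rationed agents and $\bar\gamma_K$ their average value of $\gamma$. Change the total of each $i\in N_K$ by $\zeta(\gamma_i-\bar\gamma_K)$. This is the only step that uses the agents' names. The symbols $w$, $q$, and $r$ always refer to the flow before tilting.

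\paragraph{Finishing.}
As $T$ and $C$ are maximizers, Hall's theorem gives a flow on $C\setminus T$ that meets the demand of each finishing agent from her class. Use the one with maximum entropy.

\medskip
An agent's \emph{support} in a round is the set of objects of which she receives a positive amount. A contender's support is her class.

\begin{lemma}\label{lem:basic}
If $i$ does not contend, the maximizers after deleting $i$ are the maximizers that do not contain $A_i$. Let $C^{-i}$ be the largest of them. If $i$ waits, deleting her changes nothing in this round. If she finishes, her support is $A_i\setminus C^{-i}$.
\end{lemma}

\paragraph{Parameters.}
Once the parameters of earlier rounds are fixed, finitely many states can occur in round $t$, including those of the reference runs defined below. By Lemma~\ref{lem:ration}, there is $\delta_t>0$ such that, for all small $\tau_t,\eta_t,\zeta_t$, every positive amount assigned in round $t$ is at least $\delta_t$. Choose $0<\sigma_t<\delta_t/n$ and then $\tau_t,\eta_t,\zeta_t$ so that the following hold in all these states.
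\begin{itemize}
\item[(P1)] Every senior contender, and every junior contender with $w_i<1$, is left with demand at most $\sigma_t$.
\item[(P2)] Every rationed agent has $r_i>\eta_t$.
\item[(P3)] After the round, no set of active agents that contains some but not all members of a set $N_K$ has integer total demand.
\end{itemize}
Condition (P3) excludes only finitely many $\zeta_t\in(0,1)$, since the total demand in question is an affine function of $\zeta_t$ whose slope is a non-trivial rational combination of the $\gamma_i$. We choose
\[
\sigma_1,\tau_1,\eta_1,\zeta_1,\ \sigma_2,\tau_2,\eta_2,\zeta_2,\ \dots,\ \zeta_n,\ \mu
\]
in this order, each sufficiently small given its predecessors. The last number $\mu$ scales the premiums. None of them depends on the profile.

\begin{example}
Let the preferences be $1\colon a\sim b\succ c$, $2\colon a\succ b\succ c$, and $3\colon a\succ c\succ b$. In the first round, $T=\{a\}$ and $C=\{a,b\}$. Agent $1$ finishes with $b$. Agents $2$ and $3$ receive about half of $a$ each and then share $c$. If agent $1$ reports $a\succ b\succ c$, she obtains only about $5/6$ of $\{a,b\}$. Under the extended probabilistic serial rule, the same misreport raises this probability from $3/4$ to $5/6$.
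\end{example}

\subsection{Premiums}

The sets $N_K$ of the first round are called \emph{groups}. Each has at least two members by (H1). Members of the same group are \emph{partners}. An agent who is in no group receives an object from her top indifference class with probability one.

\begin{lemma}\label{lem:groups}
After the first round, every set of active agents with integer total demand consists of whole groups and firm agents. Partners $i$ and $j$ finish in the same round and in the same connected component of the finishing flow. In that round, $C^{-i}=C^{-j}$, and this set is the largest maximizer after deleting both.
\end{lemma}

An \emph{event} for partners $i$ and $j$ is a round $t\ge2$ in which they are active and at least one of them does not wait. Its \emph{reference run} starts from the state after their previous event, or after round $1$ if there is none. It deletes $i$ and $j$ and continues the rounds for as long as objects close. By Lemma~\ref{lem:basic}, it agrees with the actual run until the event. Let $\rho(o)$ be the round in which $o$ closes in the reference run, and $\rho(o)=n+1$ if it never does. With $L=2(n+1)^{n+2}$, the \emph{value} of $i$ at the event is
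\[
v_i=\begin{cases}
L&\text{if $i$ waits},\\
\sum_{o\in P}(n+1)^{\rho(o)}&\text{if $i$ has non-empty support $P$}.
\end{cases}
\tag{value}
\]
In the second case, $v_i<L/2$. Writing $v^k$ for the values at the $k$th event of the pair, set
\[
s(i,j)=\sum_k(4L)^{-k}(v_i^k-v_j^k),\qquad
m_i=\mu\sum_{j\text{ partner of }i}s(i,j).
\tag{premium}
\]
The differences are integers of absolute value at most $L$. Hence two such scores compare according to the first term in which they differ.

As $s$ is antisymmetric, the premiums of each group sum to zero. We add $m_i$ to the total that $i$ receives in the first round and subtract it from the total she receives when she finishes. This is possible by Lemma~\ref{lem:groups}, and for small $\mu$ it changes no support. The resulting random assignment is $f(R)$. The rule $f$ is neutral by construction.

\begin{proposition}\label{prop:eff}
The rule $f$ satisfies \sd-efficiency and, for sufficiently small parameters, $\varepsilon$-equal treatment.
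\end{proposition}
\begin{proof}
Let $X=f(R)$ and $p(o)=-t$ if $o$ closes in round $t$. If $x_i(o)>0$, every object that $i$ likes as much as $o$ closes no later than $o$, and every object she likes more closes earlier. A lottery that weakly dominates $x_i$ arises by moving probability to weakly preferred objects. It therefore costs at least $p\cdot x_i$, and strictly more if it dominates $x_i$. All random assignments have the same total cost, so $X$ is \sd-efficient.

Agents with identical preferences have the same class and status in every round. Before tilting, their amounts in a round are proportional. This also holds when they finish, because an entropy maximizer has product form on its support. By \eqref{eq:ration}, the agent with the larger demand receives weakly more and keeps a weakly larger residual. Thus the $\ell_1$-distance between their holdings, plus the absolute difference of their demands, increases only through tilts and premiums. These are arbitrarily small.
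\end{proof}

\subsection{Strategyproofness}

Fix a profile, an agent $i$ who contends in the first round, and a misreport. We compare the \emph{truthful run} with the \emph{manipulated run}, whose quantities carry primes. Let $x$ and $x'$ be her lotteries before premiums.

Let $t$ be the first round in which her two classes differ and she does not wait in at least one run. By Lemma~\ref{lem:basic}, the runs agree before round $t$. Let $A\neq A'$ be her classes in round $t$ and $d$ her demand. The first lemma shows that a misreport loses probability on $A$ unless truth-telling already meets almost all of her demand from $A$.

\begin{lemma}\label{lem:loss}
If $x'(A)\ge x(A)$, then $t\ge2$, $x(A)\ge d-\sigma_t$, and one of the following holds in round $t$.
\begin{itemize}
\item[(a)] In the manipulated run, $i$ has a non-empty support $P'\subseteq A$. If she contends in the truthful run, she contends in both.
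\item[(b)] She finishes in the truthful run and waits in the manipulated run.
\end{itemize}
\end{lemma}

The second lemma shows that the premium covers these cases.

\begin{lemma}\label{lem:premium}
If $x'(A)\ge x(A)$, then $m_i'\le m_i$. The inequality is strict unless, in the truthful run, $i$ finishes with a support contained in $A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:eff}, only weak \sd-strategyproofness remains. An agent who does not contend in the first round receives her top class for sure and cannot gain. If the round $t$ does not exist, the runs agree and give $i$ the same premium. The misreport then changes the probability of none of her upper contour sets.

Otherwise, let $V$ be the set of objects that she truly likes at least as much as those in $A$. Everything she receives before round $t$ lies in $V$, and $A$ is the open part of $V$. If $x'(A)<x(A)$, then $x'(V)<x(V)$. There are finitely many profiles, so this inequality survives the premiums for small $\mu$.

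Now let $x'(A)\ge x(A)$. Then $t\ge2$, so both runs have the same first round. If $m_i'<m_i$, the misreport lowers the probability of her top class. If $m_i'=m_i$, Lemma~\ref{lem:premium} shows that truth-telling gives probability one to $V$. Every smaller upper contour set closes before round $t$ and has the same probability in both runs. In no case does the misreport yield a dominating lottery.
\end{proof}

\section{Anonymity and Approximate Strategyproofness}

The tolerance can be moved from the fairness axiom to the incentive axiom.

\begin{theorem}\label{thm:anon}
For every $n$ and every $\varepsilon>0$, there is an anonymous, neutral, and \sd-efficient rule such that a misreport yielding a dominating lottery raises the probability of each upper contour set by at most $\varepsilon$.
\end{theorem}
\begin{proof}
Omit tilts and premiums, and take all $\sigma_t\le\varepsilon$. This rule is anonymous and neutral, and it is \sd-efficient as before. The proof of Lemma~\ref{lem:loss} uses neither (P3) nor premiums. A dominating misreport must have $x'(A)\ge x(A)$, and hence $x(V)\ge1-\sigma_t$. So it raises the probability of $V$, or of any larger set, by at most $\varepsilon$. Smaller upper contour sets have the same probability in both runs.
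\end{proof}

\section{Conclusion and Discussion}

With indifferences, \sd-efficiency and weak \sd-strategyproofness can be combined with equal treatment of any desired accuracy. Any proof of the conjecture of \citet{BBR26} must therefore use equal treatment in a way that breaks under every perturbation. This sets it apart from the impossibility of \citet{BM01}.

Our theorem does not refute the conjecture. Weak \sd-strategyproofness is not preserved under limits, and Proposition~\ref{prop:obstruction} shows that an exact rule must sometimes do without premiums. The construction also serves to establish compatibility rather than to be deployed. Its incentive margins are extremely small, and we make no claim about its running time.

\appendix

\section{An Obstruction to Exact Equal Treatment}\label{app:obstruction}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
By efficiency, $y$ goes to agents $1$ and $2$, and $z$ goes to agents $3$ and $4$. Call an agent's probability of her top object her \emph{share}. An agent of type $M$ cares only about her share. She can copy the type of the other agent in her pair, so her share is at least $1/2$.

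Suppose that each pair contains an agent of type $A$ with share at most $1/2$. Then an agent of type $M$ receives none of $a$. Otherwise, one of the two agents of type $A$ receives some $b$, and a swap is improving. If this agent's type changes from $M$ to $B$, her share cannot fall, since reporting $M$ would then give her a dominating lottery.

Applied to $AM|AM$, this shows that agent $2$ has share at least $1/2$ at $AB|AM$. The argument therefore applies to $AB|AM$ as well. So the share of agent $4$ at $AB|AB$ is at least her share at $AB|AM$, which is at least $1/2$. By symmetric arguments, all four shares at $AB|AB$ are at least $1/2$, and hence equal to $1/2$. Her share at $AB|AM$ is thus $1/2$. At $AB|AA$, the claim follows from equal treatment.
\end{proof}

\section{A Rationing Rule with Premiums}\label{app:rule}

\begin{proof}[Proof of Lemma~\ref{lem:ration}]
Consider non-negative flows $u$ on the pairs $(i,o)$ with $i$ a contender and $o\in A_i$. Let $\mathcal F$ be the polytope of those that exhaust $T$, leave non-negative residuals, and serve firm agents in full. Let $\mathcal F_0$ be the face on which all seniors are served in full.

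Set aside a small amount on every pair; (H1) and (H2) continue to hold. By (H2) and Hall's theorem, the seniors can be served in full. Extend this flow to a maximum flow along augmenting paths, which lowers no agent's total. By (H1), the result exhausts $T$. So $\mathcal F_0$ contains a flow that is positive on all pairs. Slightly lowering the demands of rationed agents first gives such a flow in $\mathcal F$ that leaves all of them positive residuals.

For rationed $i$, write \eqref{eq:ration} as $w_i=g_i(r_i)$. Let $H(u)=\sum u_{io}(1-\log u_{io})$, and maximize the strictly concave function
\[
H(u)-\sum_{i\text{ rationed}}\int_0^{r_i}\log g_i(\xi)\,d\xi
\]
over $\mathcal F$. The slope is infinite where an amount or a rationed agent's residual vanishes, so all of these are positive at the unique maximizer. The first-order conditions give $u_{io}=w_iq_o$ and \eqref{eq:ration}. The same holds for $\eta=0$, and the maximizer is continuous in $\eta$. This proves the last claim.

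As $\tau,\eta\to0$, the term of a junior tends to zero uniformly. A rationed senior contributes $-r_i\log(1/\tau)+r_i(1-\log r_i)$. Hence every limit point lies in $\mathcal F_0$ and maximizes $H$ there. This maximizer is unique and positive on all pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Deleting $i$ lowers the excess of exactly those sets that contain $A_i$, and $T$ is not among them. This gives the first two claims.

Let $i$ finish. For every maximizer $S$, the finishing agents with classes in $S$ have total demand $|S\setminus T|$ and exhaust $S\setminus T$. So $i$ receives nothing from $C^{-i}$. If $o\in A_i\setminus C^{-i}$, no set that contains $o$ but not $A_i$ is a maximizer. Hall's conditions therefore survive setting aside a small amount of $o$ for $i$. An entropy maximizer uses every pair that some feasible flow uses.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
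Let $I$ have integer total demand after round $t$. By (P3), $I$ contains all or none of each set $N_K$ of that round. For $t=1$, this is the first claim. In general, $N_K$ receives an integer total, namely the number of objects in $K$ minus the number of firm agents in $K$. So $I$ had integer total demand before the round, and induction applies.

Rationed agents stay active, so members of a group leave only by finishing. The agents in a component of the finishing flow have integer total demand. So do the finishing agents whose classes lie in a given maximizer. Thus partners finish together, and a maximizer contains both of their classes or neither.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
We write $o(1)$ for terms bounded by a constant times $\zeta_t+\sigma_{t+1}$. By the order in which parameters are chosen, strict inequalities between quantities determined by the untilted flows of round $t$ survive such terms. By (P1), an agent who does not contend in round $t$ eventually receives her demand, up to $o(1)$, from her current class.

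\medskip\noindent\textbf{Case 1:} $i$ contends in round $t$ of the truthful run.

Put $w_j'=r_j'=0$ if $j$ does not contend in the manipulated run, and $q_o'=\infty$ for $o\notin T'$. Let $Z=\{o\in T\colon q_o'>q_o\}$. For each truthful contender $j\ne i$, define
\[
\Delta_j=\begin{cases}
\sum_{o\in A_j\cap Z}(w_j'q_o'-w_jq_o)&\text{if }w_j'\ge w_j,\\[2pt]
r_j-r_j'+\sum_{o\in A_j\setminus Z}(w_jq_o-w_j'q_o')&\text{if }w_j'<w_j.
\end{cases}
\]
Then $\Delta_j\ge0$, and the manipulation raises the amount that $j$ receives from $A_j\cap Z$ by at least $\Delta_j-o(1)$. The truthful contenders exhaust $Z$. Of an object $o\in A\setminus Z$, agent $i$ receives at most $w_i'q_o+o(1)$ in the manipulated run. With $\Delta=\sum_j\Delta_j$, we obtain
\begin{equation}\label{eq:compare}
x'(A)\le x(A\cap Z)-\Delta+\frac{w_i'}{w_i}\,x(A\setminus Z)+o(1).
\end{equation}

If $Z\ne\emptyset$, then $\Delta>0$. To see this, let $J$ be the set of truthful contenders other than $i$ whose classes meet $Z$. If $\Delta=0$, all of them are firm and have classes within $Z$. Then (H2) gives $|J|\le|Z|-1$, while (H1) gives $|J|+d>|Z|$. This contradicts $d\le1$.

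Suppose that $w_i'\le w_i$. If $Z\neq\emptyset$, then \eqref{eq:compare} gives $x'(A)<x(A)$. If $Z=\emptyset$, the same conclusion holds unless $w_i'=w_i$, $A\subseteq A'$, and $q'=q$ on $A$. But then $r_i'=r_i$, so $i$ receives nothing outside $A$ in round $t$. This forces $A'=A$, a contradiction.

Hence $w_i'>w_i$. So $i$ contends in both runs and $r_i'>r_i$. If $A\subseteq C'$, she can obtain objects of $A$ only in round $t$, and again $x'(A)<x(A)$. Thus $A\not\subseteq C'$.

Let $Z_0=T\setminus T'$, and let $J_0$ be the set of truthful contenders other than $i$ whose classes meet $Z_0$. If all of them had demand $1$, then (H1) would give $|J_0|\ge|Z_0|$. This would make $T'\cup Z_0$ a maximizer in the manipulated run, contrary to $A\not\subseteq C'$. So some $j\in J_0$ has demand less than $1$. In particular, $t\ge2$ and $j$ is rationed in the truthful run. She does not contend in the manipulated run, so $\Delta\ge r_j>\eta_t$ by (P2).

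If $i$ were a junior with $w_i\ge1$, we would have $w_i'/w_i\le1+\eta_t$, and \eqref{eq:compare} would give $x'(A)<x(A)$. Therefore (P1) applies to her, and $x(A)\ge d-\sigma_t$.

\medskip\noindent\textbf{Case 2:} $i$ does not contend in round $t$ of the truthful run.

Then $t\ge2$ and $x(A)\ge d-\sigma_t$. If she waits in the manipulated run, she must finish in the truthful one, which is (b).

\medskip
In all remaining situations, $x(A)\ge d-\sigma_t$ and $i$ has a non-empty support $P'$ in the manipulated run. If $P'\not\subseteq A$, then $x'(A)\le d-\delta_t<x(A)$. Hence (a) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:premium}]
Since $t\ge2$, agent $i$ has the same partners in both runs. For each partner, the events before round $t$ agree, and the next event has the same reference run. We treat the two alternatives of Lemma~\ref{lem:loss} in turn. Subscripts on $T$ and $C$ indicate rounds, and $C'$ without a subscript refers to round $t$.

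\medskip\noindent\textbf{Case (a).}
Let $t^*\ge t$ be the next round in which $i$ does not wait in the truthful run, and let $P$ be her support there. Let $E$ consist of the objects closed before round $t^*$ in that run, together with $C_{t^*}^{-i}$ if she finishes. Then $P=A\setminus E$.

\emph{Claim 1: in the truthful run, $C'$ is closed by the end of round $t^*$.}

The class $A'$ is closed by then. Indeed, either $A'=P'\subseteq A$, or $i$ contends in neither run and $A'\subseteq P'\cup C_t^{-i}$, where $C_t^{-i}$ closes in round $t$ of both runs. Suppose that a non-empty part $S$ of $C'$ is still open after round $t^*$. As $C'$ is a maximizer, the agents whose classes in round $t$ of the manipulated run lie in $C'$ and meet $S$ have total demand at least $|S|$. Agent $i$ is not among them. In round $t^*+1$ of the truthful run, they are seniors with classes in $S$. This contradicts (H2).

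\emph{Claim 2: if $P\subseteq P'$, then $P=P'$ and $i$ finishes with this support in both runs.}

Let $S=C'\setminus E$, which contains $P$. Consider the agents whose classes in round $t$ of the manipulated run lie in $C'$ and meet $S$. They include $i$. Their total demand is at least $|S|$, with equality only if $C'\cap E$ is a maximizer in that round. In round $t^*$ of the truthful run, they have the same demands, and their classes meet $S$ and lie in $S\cup E$.

Suppose that $i$ contends in round $t^*$. If $t^*>t$, these agents are seniors with classes in $S$, contradicting (H2). If $t^*=t$, then $A=P\subseteq P'=A'\subseteq A$, contradicting $A\ne A'$. So she finishes. Since $C_{t^*}^{-i}$ is a maximizer, adding $S$ to it cannot raise the excess, and the total demand is exactly $|S|$. Thus $C'\cap E$ is a maximizer in the manipulated run, and it does not contain $A'$. By Lemma~\ref{lem:basic}, $i$ finishes there and $P'$ avoids $E$. Hence $P'\subseteq A\setminus E=P$.

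\smallskip
Now fix a partner $j$. Her next event with $i$ in the manipulated run is round $t$, where $v_i'-v_j'<L/2$. If their next event in the truthful run precedes $t^*$, then $i$ waits and $v_i-v_j>L/2$. The score strictly decreases.

Otherwise, their next truthful event is round $t^*$. We show that $v_j'\ge v_j$. This is clear if $j$ waits in round $t$ of the manipulated run. If not, Claim~1 shows that she does not wait in round $t^*$ of the truthful run. Her manipulated support is either her entire class in round $t$ or, if she and $i$ finish, that class minus $C_t^{-i}$. In the latter case, her truthful support also avoids $C_t^{-i}$, by Lemmas~\ref{lem:basic} and~\ref{lem:groups}. Either way, the manipulated support contains the truthful one, so $v_j'\ge v_j$.

Every object of $P'\setminus P$ lies in $E$ and has smaller $\rho$ than every object of $P$. This is because the reference run agrees with the truthful run before round $t^*$ and, if $i$ finishes, closes exactly $C_{t^*}^{-i}$ in that round (Lemma~\ref{lem:groups}). If $P\not\subseteq P'$, it follows that $v_i'<v_i$, and the score strictly decreases. If $P\subseteq P'$, Claim~2 gives $v_i'=v_i$. Neither run then has a later event, so the score does not increase.

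Summing over partners gives $m_i'<m_i$, except possibly when $P\subseteq P'$. In that case, $m_i'\le m_i$ and $i$ finishes in round $t^*$ of the truthful run.

\medskip\noindent\textbf{Case (b).}
Here $x'(A)=x(A)=d$, and it suffices to show $m_i'\le m_i$. Let $D=C_t\setminus C_t^{-i}$ in the truthful run. Let $J$ be the set of agents other than $i$ whose classes lie in $C_t$ but not in $C_t^{-i}$. Their total demand is $|D|-d$, and they include all partners of $i$. The truthful support of each agent in $J\cup\{i\}$ is the part of her class in $D$.

In the manipulated run, round $t$ closes only $C_t^{-i}$, after which the classes of $J$ lie in $D$. Since $x'(A)=d$, agent $i$ meets her entire remaining demand from $A\cap D$. Let $\ell>t$ be the first round of this run in which an object of $D$ closes. All agents in $J\cup\{i\}$ wait until then. No other agent receives anything from $D$ in round $\ell$. Otherwise, she would take at least $\delta_\ell$, while $J$ takes at least $|D|-d-n\sigma_\ell$ by (P1), leaving less than $d$ for $i$.

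Suppose that $D\cap T_\ell'$ is non-empty. Every contender whose class meets this set receives part of it and so belongs to $J\cup\{i\}$. She is thus a senior whose class lies within the set. This contradicts (H1) and (H2). Hence $D\cap T_\ell'=\emptyset$.

Let $S$ be any maximizer of round $\ell$ that meets $D$. Then $S\cap D$ is exhausted by agents of $J\cup\{i\}$ whose classes lie in $S$. By (H2), those in $J$ do not suffice, so $S$ contains the class of $i$. Therefore $i$ and her partners finish in round $\ell$, and the largest maximizer without $i$ avoids $D$. Each partner has the same support as in the truthful run, and the support of $i$ is a subset of her truthful one. This is the last event of each pair in both runs, so no score increases.
\end{proof}

\end{document}
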